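# Self-similar solutions of the cubic wave equation from a linear eigenvalue problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bizoń, Breitenlohner, Maison and Wasserman proved that, for every $n\ge0$, the focusing cubic wave equation in three space dimensions has a self-similar solution that is smooth in the past light cone and whose profile has $n$ zeros. We give a short proof with no shooting and no gluing. We maximize the $n$-th eigenvalue of a linear Sturm–Liouville problem over a ball of weights, and the corresponding eigenfunction is the solution. The same maximization gives the exact number of unstable modes. We also give a short proof that the profiles with $n\ge1$ blow up outside the light cone.

## 1. Introduction

The function $u=(T-t)^{-1}U(\rho)$, with $\rho=r/(T-t)$, solves $u_{tt}-\Delta u=u^3$ in three space dimensions when
$$
(1-\rho^2)U''+\Big(\frac2\rho-4\rho\Big)U'-2U+U^3=0 .\tag{1}
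$$
A *profile* is a solution $U\in C^\infty[0,1]$. Multiplied by $\rho$, equation (1) reads
$$
P'=-\rho U^3,\qquad\text{where } P=(1-\rho^2)(\rho U)'.\tag{2}
$$
Following [4], put $\rho=\tanh x$ and $f(x)=\rho U(\rho)$. Then $f'(x)=P(\rho)$, and (2) becomes
$$
f''+\frac{f^3}{\sinh^2x}=0,\qquad 0<x<\infty.\tag{3}
$$
Radial perturbations of the self-similar solution are governed by the linearization of (3),
$$
L=-\frac{d^2}{dx^2}-\frac{3f^2}{\sinh^2x},
$$
acting in $L^2(0,\infty)$ with a Dirichlet condition at $0$.

**Theorem.** *Let $n\ge0$ be an integer.*

**(A)** *There is a profile $U_n$ with exactly $n$ zeros in $[0,1]$. The zeros are simple and lie in $(0,1)$, and the even extension of $U_n$ is smooth on $[-1,1]$.*

**(B)** *For every profile with exactly $n$ zeros in $(0,1)$, the operator $L$ has the eigenvalue $-1$ and exactly $n$ eigenvalues below it. For the profile $U_n$ constructed here, $L$ has no other negative spectrum, so it has exactly $n+1$ negative eigenvalues.*

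**(C)** *If $n\ge1$, every profile with exactly $n$ zeros in $(0,1)$ satisfies $|U(1)|>\sqrt2$. It has a unique smooth continuation past $\rho=1$, and $|U|\to\infty$ at some finite $R>1$.*

Part (A) is the main theorem of [4]. Parts (B) and (C) are the two complements announced in its abstract.

### Previous work

The profiles were found numerically in [5]. Infinitely many weak solutions were obtained variationally in [6]. Two methods are standard for prescribing the number of zeros.

*Shooting.* The shorter of the two proofs in [4] has four steps:

1. Solve a singular initial value problem with $f'(0)=c$, by a quoted theorem.
2. Show that the solutions are global, with asymptotic data and a limiting phase that depend continuously on $c$.
3. Compute the phase for small $c$.
4. Rescale as $c\to\infty$, and use that the solution of the limit equation $F''+F^3/y^2=0$ oscillates. This fact is stated there without proof.

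The second proof in [4] shoots from both ends and intersects two plane curves. General nodal existence theorems for Emden–Fowler equations, the class to which (3) belongs, are due to Naito [8] and to Yanagida and Yotsutani [13]. The recent shooting proof for related equations on spherically symmetric manifolds [2] also goes through a rescaled limit and a nonlinear oscillation lemma.

*Gluing.* Nehari's method [9, 10] solves a nonlinear minimization problem on each interval of a partition and then optimizes the partition. One must show that no interval collapses and that the derivatives match at the nodes.

The first sentence of (B) is proved in [4]. The exact count $n+1$ is proved there for $n=0$ and supported numerically for $n\ge1$. Analogous counts for nodal minimizers of Dirichlet problems appear in [3]. Part (C) is proved in [4].

### What is new

The proof of (A) uses none of the shooting or gluing steps above. It consists of one maximization and the equality case of the Cauchy–Schwarz inequality (Section 3). Zeros are counted only for a *linear* equation, and the single estimate behind the construction is $\int_0^\infty x^2\sinh^{-2}x\,dx<\infty$.

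The linear facts we need are classical, and we prove them in Section 2 because the endpoints are singular. The outside tools for (A) are weak compactness of Hilbert balls, the max–min principle for compact operators, and uniqueness for linear ODEs.

A second variation of the same maximum gives the exact count in (B). In (C), one integral identity replaces the discriminant and two-variable positivity computations that [4] uses to bound $U(1)$.

The idea that extremal eigenvalues produce solutions of nonlinear equations is known. See Keller [7] for first eigenvalues, Ammann and Humbert [1] for nodal solutions of the Yamabe equation obtained from the second eigenvalue, and [12] for regular Sturm–Liouville problems. It works especially easily here because all the eigenvalues are simple.

We do not address the uniqueness of $U_n$ or the formal large-$n$ asymptotics in [4].

## 2. The linear problem

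Let $d\mu=dx/\sinh^2x$ on $(0,\infty)$, and write $|\cdot|_2$ for the norm of $L^2(\mu)$. Let $H$ be the real Hilbert space of functions $h(x)=\int_0^xh'$ with $h'\in L^2(0,\infty)$. Its inner product is $\langle g,h\rangle=\int g'h'\,dx$ and its norm is $\|\cdot\|$. We have
$$
h(x)^2\le x\|h\|^2,\qquad \int_0^\infty x^2\,d\mu<\infty.\tag{4}
$$
Hence each $q\in L^2(\mu)$ defines a bounded self-adjoint operator $K_q$ on $H$ by
$$
\langle K_qg,h\rangle=\int qgh\,d\mu,\qquad\text{that is,}\qquad (K_qg)'(x)=\int_x^\infty qg\,d\mu.\tag{5}
$$
For $k\ge0$ put
$$
\lambda_k(q)=\sup_{\substack{V\subset H\\ \dim V=k+1}}\ \min_{\substack{h\in V\\ \|h\|=1}}\int qh^2\,d\mu.\tag{6}
$$

**Lemma 1.** *The operator $K_q$ is compact. If $q_j\to q$ weakly in $L^2(\mu)$, then $\lambda_k(q_j)\to\lambda_k(q)$.*

*Proof.* Identify $h$ with $h'\in L^2(0,\infty)$. Then $K_q$ has the integral kernel $\int_{\max(x,y)}^\infty q\,d\mu$. The square of this kernel is at most $|q|_2^2\,\mu\big((\max(x,y),\infty)\big)$, whose integral in $(x,y)$ is $|q|_2^2\int t^2\,d\mu(t)<\infty$. So $K_q$ is Hilbert–Schmidt.

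If $q_j\to q$ weakly, the kernels converge pointwise, and hence in $L^2$ by dominated convergence. Finally, (6) gives $|\lambda_k(q_j)-\lambda_k(q)|\le\|K_{q_j}-K_q\|$. ∎

By the max–min principle, the positive terms of $\lambda_0(q)\ge\lambda_1(q)\ge\cdots$ are the positive eigenvalues of $K_q$, with multiplicity. Let $\phi_0,\phi_1,\dots$ be corresponding orthonormal eigenfunctions. By (5),
$$
\lambda_k\phi_k''+\frac{q\,\phi_k}{\sinh^2x}=0 .
$$
This is a linear ODE with a locally integrable coefficient on $(0,\infty)$. The zeros of $\phi_k$ there are therefore simple and isolated.

**Lemma 2 (Sturm, Courant).** *The positive eigenvalues of $K_q$ are simple. If $q>0$ almost everywhere, then every $\lambda_k(q)$ is positive and $\phi_k$ has exactly $k$ zeros in $(0,\infty)$.*

*Proof.* For eigenfunctions $\phi,\psi$ with eigenvalues $\lambda,\nu>0$, the Wronskian $W=\phi'\psi-\phi\psi'$ satisfies
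$$
W'=\Big(\frac1\nu-\frac1\lambda\Big)\frac{q\phi\psi}{\sinh^2x}.
$$
By (4), $W'$ is integrable, so $W$ has limits at $0$ and $\infty$. Both limits vanish, because $W/\sqrt x\in L^2(0,\infty)$ by (4). If $\nu=\lambda$, it follows that $W\equiv0$, which proves simplicity.

Now let $q>0$ almost everywhere. Then $\lambda_k>0$ by (6).

For each nodal interval $I$ of $\phi_k$, the function $h=\mathbf 1_I\phi_k$ lies in $H$ and satisfies $\int qh^2d\mu=\langle K_q\phi_k,h\rangle=\lambda_k\|h\|^2$. These functions live on disjoint intervals. If there were $k+2$ of them, their span would give $\lambda_{k+1}\ge\lambda_k$ in (6), contrary to simplicity. So $\phi_k$ has at most $k$ zeros.

On the other hand, $\psi=\phi_{k+1}$ vanishes inside each nodal interval $(a,b)$ of $\phi=\phi_k$. Otherwise we could take both functions positive there, and then $W(a)\ge0\ge W(b)$ although $W'>0$ almost everywhere on $(a,b)$. By induction, $\phi_k$ has at least $k$ zeros. ∎

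## 3. Existence: proof of (A)

### The construction

Let $B$ be the closed unit ball of $L^2(\mu)$. By weak compactness and Lemma 1, the maximum
$$
\Lambda=\Lambda_n=\max_{q\in B}\lambda_n(q)
$$
is attained at some $q$. By Lemma 2, $\Lambda>0$. Let $\phi=\phi_n$ be the corresponding unit eigenfunction of $K_q$. We claim that
$$
\int p\,\phi^2\,d\mu\le\Lambda\qquad\text{for all }p\in B.\tag{7}
$$

Suppose this fails for some $p$, and let $S$ be the unit sphere of $\operatorname{span}(\phi_0,\dots,\phi_n)$. On $S$ we have $\int qh^2d\mu\ge\Lambda$, with equality only at $\pm\phi$, since $\Lambda$ is simple. In a neighbourhood of $\pm\phi$ we have $\int ph^2d\mu>\Lambda$. As $S$ is compact, for small $\varepsilon>0$ the weight $\tilde q=(1-\varepsilon)q+\varepsilon p\in B$ satisfies $\int\tilde qh^2d\mu>\Lambda$ on all of $S$. Then $\lambda_n(\tilde q)>\Lambda$ by (6), a contradiction.

By (7) and the Cauchy–Schwarz inequality,
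$$
|\phi^2|_2\le\Lambda=\int q\phi^2\,d\mu\le|\phi^2|_2 .
$$
Equality holds throughout, so $q=\phi^2/\Lambda$. In particular $q>0$ almost everywhere, and by Lemma 2 the function $\phi$ has exactly $n$ zeros in $(0,\infty)$.

Put $f=\phi/\Lambda$. Then $f^2=q/\Lambda$, so $K_{f^2}f=f$. By (5), this means
$$
f'(x)=\int_x^\infty f^3\,d\mu.\tag{8}
$$
Thus $f$ solves (3) and has exactly $n$ zeros in $(0,\infty)$, all simple.

### The endpoints

Since $|f|^3\le Cx^{3/2}$, equation (8) shows that $f'$ is continuous up to $0$ and decays exponentially. Hence $U(\tanh x)=f(x)/\tanh x$ extends to an even continuous function on $[-1,1]$, with $U(0)=f'(0)$ and $U(1)=f(\infty)$. Neither value is zero, because $|f|$ is positive and concave on the first and on the last nodal interval.

Since $d\mu=d\rho/\rho^2$, equation (8) becomes
$$
(1-\rho^2)(\rho U)'=\int_\rho^1sU(s)^3\,ds.\tag{9}
$$
Both sides are even, so (9) holds on $(-1,1)$.

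Recall that if $g\in C^{k+1}$ and $g(a)=0$, then $g(\rho)/(\rho-a)=\int_0^1g'(a+t(\rho-a))\,dt$ is $C^k$. Suppose $U\in C^k[-1,1]$. The right side of (9) is then $C^{k+1}$ and vanishes at $\pm1$, so
$$
\rho U\in C^{k+1}[-1,1]\cap C^{k+2}(-1,1).
$$
Dividing by $\rho$ gives $U\in C^{k+1}[-1,1]$. By induction $U_n:=U$ is smooth, and differentiating (9) gives (2). This proves (A). ∎

**Remark.** The energy $\frac12\|f\|^2-\frac14\int f^4d\mu$ of this solution equals $1/(4\Lambda_n^2)$. Simplicity of the eigenvalues gives $\Lambda_{n+1}<\Lambda_n$. So the energy increases strictly with $n$, in agreement with the numerics of [4].

## 4. The spectrum: proof of (B)

### The gauge mode

This step follows [4]. We use Sturm's oscillation theorem in the following form [11]. Let $V$ be bounded and continuous on $[0,\infty)$, and let $\xi\not\equiv0$ solve $-\xi''+V\xi=E\xi$ with $\xi(0)=0$. Then the number of zeros of $\xi$ in $(0,\infty)$ equals the dimension of the spectral subspace of the Dirichlet operator $-d^2/dx^2+V$ for $(-\infty,E)$.

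Take any profile with exactly $n$ zeros in $(0,1)$. The potential of $L$ is $-3U^2/\cosh^2x$, which is bounded. Put $\xi=f'\sinh x$. Then $\xi(0)=0$, and $\xi=O(e^{-x})$ because $f'=P=O(1-\rho^2)$. Differentiating (3) gives $L\xi=-\xi$.

The function $|f|$ is strictly concave on each nodal interval. So $f'$ has exactly one zero in each of the $n$ bounded nodal intervals. It has none in the last interval, because $f'(\infty)=0$, and none at the zeros of $f$, which are simple. Thus $\xi$ has $n$ zeros, and exactly $n$ eigenvalues lie below $-1$.

### The exact count

Now let $f=\phi/\Lambda$ be the solution from Section 3, and write $K=K_{f^2}$. Then $\lambda_n(f^2)=1$ and $|f^2|_2=1/\Lambda$. Let $\nu=\lambda_{n+1}(f^2)\in(0,1)$, with unit eigenfunction $\psi$. We show that $\nu\le1/3$.

Put $p=f\psi/\Lambda$. Since $p\phi=f^2\psi$, equation (5) gives
$$
K_p\phi=\nu\psi,\qquad \int f^2p\,d\mu=0,\qquad |p|_2^2=\nu/\Lambda^2 .
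$$
By the definition of $\Lambda$ and homogeneity,
$$
\ell_\varepsilon:=\lambda_n(f^2+\varepsilon p)\le\Lambda\,|f^2+\varepsilon p|_2=\sqrt{1+\nu\varepsilon^2}\le1+\tfrac12\nu\varepsilon^2.\tag{10}
$$

Let $h_\varepsilon$ be a unit eigenfunction of $K+\varepsilon K_p$ for $\ell_\varepsilon$. As $\varepsilon\to0$ we have $\ell_\varepsilon\to1$, so $(K-1)h_\varepsilon\to0$. Since $1$ is a simple isolated eigenvalue of $K$, we may choose signs so that $h_\varepsilon\to\phi$. Pairing the eigenvalue equation with $\phi$ and with $\psi$ gives
$$
(\ell_\varepsilon-1)\langle h_\varepsilon,\phi\rangle=\varepsilon\nu\langle h_\varepsilon,\psi\rangle,\qquad
(\ell_\varepsilon-\nu)\langle h_\varepsilon,\psi\rangle=\varepsilon\langle K_ph_\varepsilon,\psi\rangle=\varepsilon(\nu+o(1)).
$$
Hence $(\ell_\varepsilon-1)/\varepsilon^2\to\nu^2/(1-\nu)$. By (10) this limit is at most $\nu/2$, so $\nu\le1/3$.

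The form domain of $L$ is $H^1_0(0,\infty)\subset H$. If $h$ in this domain is $H$-orthogonal to $\phi_0,\dots,\phi_n$, then
$$
\int h'^2\,dx-3\int f^2h^2\,d\mu=\|h\|^2-3\langle Kh,h\rangle\ge(1-3\nu)\|h\|^2\ge0 .
$$
So the negative spectral subspace of $L$ has dimension at most $n+1$, and the eigenvalues already found exhaust it. ∎

## 5. Outside the light cone: proof of (C)

We use the divergence form of (1),
$$
\big(\rho^2(\rho^2-1)U'\big)'=\rho^2U(U^2-2).\tag{11}
$$

### The value on the cone

Put $G=2P^2+\rho^2(1-\rho^2)U^4$; this is the Lyapunov function of [4]. By (2) we have $P'=-\rho U^3$ and $G'=-2\rho U^4$, and both $P$ and $G$ vanish at $1$. At a critical point $y\in[0,1)$ of $U$ we have $P(y)=(1-y^2)U(y)$. Computing $G(y)-2U(y)P(y)$ directly and by integration gives
$$
y^2(1-y^2)\,U(y)^2\big(U(y)^2-2\big)=2\int_y^1\rho\,U^3\,\big(U-U(y)\big)\,d\rho.\tag{12}
$$

Let $a$ be the last zero of $U$ in $(0,1)$. Changing sign if necessary, assume $U>0$ on $(a,1)$. By (11),
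$$
\int_a^1\rho^2U(U^2-2)\,d\rho=a^2(1-a^2)U'(a)>0,
$$
so $\max_{[a,1]}U>\sqrt2$. If this maximum were attained at some $y<1$, the left side of (12) would be positive and the right side nonpositive. Therefore $b:=U(1)>\sqrt2$.

### Continuation and blow-up

For solutions that are regular at $\rho=1$, equation (11) is equivalent to
$$
U(\rho)=b+\int_1^\rho\frac1{s^2(s^2-1)}\int_1^s\sigma^2(U^3-2U)\,d\sigma\,ds.\tag{13}
$$
The length of the inner interval cancels the factor $1/(s-1)$. So for small $\eta>0$ the right side is a contraction on the unit ball about $b$ in $C[1,1+\eta]$. This continues $U$ uniquely. The continuation is smooth across $1$ by (13) and the division fact recalled in Section 3.

Let $[0,R)$ be the maximal interval of existence. By (13), $U$ increases on $[1,R)$. Hence on this interval
$$
U^3-2U\ge6\kappa U^3,\qquad\text{where }\kappa=\tfrac16(1-2/b^2)\in(0,1).
$$

We finish with a barrier argument, as in [4]. The function $Z=\rho U'-\kappa U^2$ is positive at $1$, since $U'(1)=3\kappa b^3$. At a first zero of $Z$ we would have $\rho U'=\kappa U^2$ and $Z'\le0$, and therefore $\rho^2U''\le2\kappa^2U^3$. Equation (1) would then give
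$$
6\kappa U^3\le(\rho^2-1)U''+\Big(4\rho-\frac2\rho\Big)U'\le2\kappa^2U^3+4\kappa U^2<6\kappa U^3,
$$
which is impossible. So $Z>0$ on $[1,R)$, that is, $(1/U)'<-\kappa/\rho$. Integrating,
$$
0<\frac1{U(\rho)}\le\frac1b-\kappa\log\rho ,
$$
so $R\le e^{1/(\kappa b)}$. If $U$ stayed bounded as $\rho\to R$, then so would $U'$ by (13), and the solution would extend past $R$. Hence $U\to\infty$ as $\rho\to R$. ∎

**Remark.** Identity (12) also shows that $U_0=\pm\sqrt2$. For a nonconstant positive profile, integrating (11) over $[0,1]$ gives $\min U<\sqrt2<\max U$. One of these two extrema is attained at some $y<1$, which is a critical point because $U'(0)=0$. The two sides of (12) then have weakly opposite signs and are not both zero, a contradiction.
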